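# Primary thermometry of bosonic mixtures in optical lattices via locally driven demixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree of demixing of a binary Bose mixture has been proposed as a lattice thermometer, calibrated by quantum Monte Carlo for each set of couplings. We show that no such calibration is needed if demixing is driven locally. A species-dependent bias is varied over a small region, and the temperature is read from the area under a covariance curve measured in in-situ images. For the repulsive two-component Bose–Hubbard model, we prove that the systematic error decays almost exponentially with the radius of the region, while the signal stays of order one. The bounds are uniform in the system size and hold in every phase, for unequal species, in a trap, and without an occupation cutoff. In $d$ dimensions, relative accuracy $\varepsilon$ at temperature $T$ requires at most of order $\varepsilon^{-2}T^{-(d+2)}$ images, up to logarithms. Any measurement on the undriven mixture can require exponentially many in $1/T$.

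---

A quantum simulator is most useful where its equation of state cannot be computed, and that is also where its temperature is hardest to measure [1]. Lattice thermometers fall broadly into two families.

The first compares an observable with a model. Examples are spin-gradient thermometry [2], magnon thermometry [3], and fits of correlations or density profiles to calculations [4,5]. The demixing thermometer of Lingua, Capogrosso-Sansone, Minardi and Penna [6] is of this kind. For twin species with $U_{ab}>U$, their simulations show that the mean squared local imbalance $\Delta$ falls steeply at temperatures of the order of the tunnelling. Converting $\Delta$ into $T$ requires a simulation for the given couplings, filling and trap.

The second family uses the fluctuation–dissipation relation and needs no equation of state. The scheme of Zhou and Ho [7], which includes mixtures, assumes the grand canonical ensemble and the local density approximation. Its windowed version [8] also needs a window larger than the density correlation length. Fluctuation thermometry has been realized with lattice fermions [9]. Its signal is a compressibility, which is strongly suppressed in an insulator. To our knowledge, no scheme in either family has a proven accuracy and cost throughout the phase diagram of a Bose mixture.

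**A primary thermometric scheme.** We apply a bias $h$ that attracts one species and repels the other inside a ball $R$ of radius $w$. As $h$ goes from negative to positive values, the centre of the ball turns from species B to species A. From each image we record

$$
s=\frac{n_{a0}-n_{b0}}{n_{a0}+n_{b0}},\qquad Q=\sum_{i\in R}(n_{ai}-n_{bi}),
\tag{1}
$$

with $s=0$ if the central site is empty. Thus $s$ is the single-image version of the local imbalance that enters $\Delta$. We prove the sum rule

$$
k_BT=\frac12\int \big(\langle sQ\rangle_h-\langle s\rangle_h\langle Q\rangle_h\big)\,dh ,
\tag{2}
$$

in a limit specified below, and we bound every error of its finite version. No coupling constant appears in it.

The obstacle to Eq. (2) is that $Q$ does not commute with the Hamiltonian, so covariance and response differ by a quantum term. Malpetti and Roscilde found numerically that such terms decay exponentially with distance, even in a superfluid [10]. Kuwahara and Saito proved this for bounded interactions and finite local dimension [11], using Lieb–Robinson bounds [12]; an earlier argument of this type is due to Hastings [13]. These are the closest rigorous results, and we use their mechanism. They do not cover soft-core bosons, for which the standard Lieb–Robinson bound is unavailable [14,15].

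We add three things: control of the quantum term for unbounded occupations at fixed atom numbers, a proof that driven demixing gives a signal at every temperature, and a bound on the number of images.

**The model and its parameter range.** Let $\Lambda$ be a finite subset of $\mathbb Z^d$, or a discrete torus, with $d\ge1$ and $|\Lambda|\ge2$. The Hamiltonian is

$$
H=-\sum_{c,\langle ij\rangle}t_{c,ij}\,(c_i^\dagger c_j+c_j^\dagger c_i)
+\sum_{c,i}\Big[\frac{U_c}{2}n_{ci}(n_{ci}-1)+V_{ci}n_{ci}\Big]+U_{ab}\sum_i n_{ai}n_{bi},
\tag{3}
$$

where $c=a,b$, and the atom numbers $N_a,N_b$ are fixed. We set $k_B=1$, $\beta=1/T$ and $n_i=n_{ai}+n_{bi}$. The unit of energy is an upper bound on all energy scales, so that

$$
\begin{gathered}
0\le t_{c,ij}\le t\le1,\quad u\le U_a,U_b\le1,\quad 0\le U_{ab}\le1,\quad |V_{ci}|\le1,\quad 0<T\le1,\\
N_a,N_b\ge\rho_-|\Lambda|,\qquad N_a+N_b\le\rho_+|\Lambda|,
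\end{gathered}
\tag{4}
$$

with $u,\rho_\pm>0$. Only these bounds need be known. They allow traps of bounded depth, disorder and heteronuclear mixtures. They include the four phases discussed in [6]: the demixed superfluid, the demixed Mott insulator, the double superfluid and the supercounterflow.

Let $|i|$ be the lattice ($\ell^1$) distance from a site $0\in\Lambda$, and let $R=\{i\in\Lambda:|i|\le w\}$ with integer $w\ge2$. The average $\langle\cdot\rangle_h$ is taken in the canonical Gibbs state of

$$
H_h=H-hQ,\qquad |h|\le W,
$$

at temperature $T$. The letter $C$ denotes constants that depend only on $d,u,\rho_\pm$ and may change from line to line. Constants with a subscript $W$ may also depend on $W$. None depends on $T$, $w$ or $\Lambda$.

## Results

### Fixed bias

Write $\Gamma(h)=\langle sQ\rangle_h-\langle s\rangle_h\langle Q\rangle_h$. Let $\sigma_h$ be the standard deviation of $Q$, and set $\xi=\max(1,t/T)$.

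**Theorem 1.** There is $\kappa_W>0$ such that, for all $|h|\le W$,

$$
\big|\Gamma(h)-T\,\partial_h\langle s\rangle_h\big|\le5\,\sigma_h\exp\!\Big(-\frac{\kappa_W\,w}{\xi\ln(w/T)}\Big),
\qquad \sigma_h\le C_Ww^d .
\tag{5}
$$

The classical fluctuation–dissipation relation therefore holds once the radius exceeds $\xi$ by logarithmic factors. The correlation length does not enter, so Eq. (5) remains valid at critical points and at phase coexistence. Physically, $Q$ changes only through tunnelling across the edge of $R$, and the quantum fluctuations of that edge are almost uncorrelated with those of the centre.

### Swept bias

The response $\partial_h\langle s\rangle_h$ can be extremely small at a given bias. We therefore integrate it, and define

$$
I=\int_{-W}^{W}\Gamma(h)\,dh,\qquad D=\langle s\rangle_W-\langle s\rangle_{-W}.
$$

Theorem 1 gives

$$
|I-TD|\le C_W\,w^d\exp\!\Big(-\frac{\kappa_W\,w}{\xi\ln(w/T)}\Big).
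\tag{6}
$$

The contrast $D$ is bounded below at every temperature.

**Theorem 2.** If $W\ge C$ and $|\Lambda|\ge2|R|$, then

$$
0\le2-D\le C\Big(W^{-1/2}+W\frac{|R|}{|\Lambda|}\Big).
\tag{7}
$$

Equations (6) and (7) prove the sum rule (2): the error $|I/2-T|$ vanishes when first $|\Lambda|$, then $w$, and then $W$ tends to infinity. The last limit is unnecessary in practice, because $D$ is measured and $I/D$ is subject only to the error in Eq. (6).

**Number of images.** The protocol uses $4n$ independent images.

1. Draw $h$ uniformly from $[-W,W]$. Take two images at this bias and compute $Y=W(s-s')(Q-Q')$. Let $\hat I$ be the mean of $n$ independent repetitions.
2. Take $n$ images at $h=W$ and $n$ at $h=-W$. Let $\hat D$ be the difference of the two means of $s$.
3. Report $\hat T=\hat I/\hat D$.

Our main result is the following guarantee.

**Theorem 3.** There are constants $W,C_1,C_2,C_3$, depending only on $d,u,\rho_\pm$, with this property. Given $\varepsilon,T_0\in(0,1]$, set

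$$
w=\Big\lceil C_1\max\Big(1,\frac t{T_0}\Big)\ln^2\frac{2}{\varepsilon T_0}\Big\rceil,
\qquad n=\Big\lceil\frac{C_2\,w^d}{(\varepsilon T_0)^2}\Big\rceil .
\tag{8}
$$

For every mixture obeying (4) with $|\Lambda|\ge C_3w^d$, and every $T\in[T_0,1]$, the protocol gives $|\hat T-T|\le\varepsilon T$ with probability at least $3/4$.

The median of $O(\ln(1/\delta))$ repetitions raises the confidence to $1-\delta$. Up to logarithms, the cost has the shot-noise dependence $\varepsilon^{-2}$ and grows at most as $T_0^{-(d+2)}$. The theorem applies far below the tunnelling energy, including the superexchange scale $t^2/U$.

**Comparison with an undriven mixture.** No thermometer acting on the undriven state has such a guarantee, even if $H$ is known. This includes any measurement of $\Delta$.

To see this, take $t=0$, $V=0$, $U_a=U_b=u\le U_{ab}$ and $N_a=N_b=|\Lambda|/2$. The ground configurations have one atom per site and zero energy. A configuration with $j$ empty sites has energy at least $uj$. It arises from a ground configuration by moving $j$ atoms, which can be done in at most $|\Lambda|^{2j}$ ways. Summing over $j\ge1$, the probability of not being in a ground configuration is at most $2|\Lambda|^2e^{-u/T}$.

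The Gibbs states at $T$ and $T/2$ are thus within trace distance $4|\Lambda|^2e^{-u/T}$ of each other. Distinguishing them with probability $3/4$ takes at least

$$
\frac{e^{u/T}}{8|\Lambda|^2}
$$

copies, even with collective measurements. For lattices of size polynomial in $1/T$, this is exponentially larger than the cost in Eq. (8).

## Experimental realization

The scheme needs a species-dependent light shift on a small region, and images that resolve both species and atom number there. The only quantity to calibrate is $h$, and a relative error in its scale gives the same relative error in $\hat T$. Twin species are not required, so the $^{41}$K–$^{87}$Rb mixture considered in [6] is covered without matching its couplings.

The edge of the light spot need not be sharp, and the two light shifts need not be opposite. The first inequality in Eq. (5) holds, with the same proof, for $Q=\sum_{c,i}f_{ci}n_{ci}$ whenever $|f_{ci}|\le1$ and each $f_c$ is constant on $R$. The same profile must be used in the bias and in the image analysis. The inequality can also be integrated over any shorter bias interval on which an adequate contrast is observed.

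We assume that the runs at different biases are in equilibrium at a common temperature. In an isolated cloud, the atoms outside $R$ must serve as the heat reservoir. Some relation between runs at different biases is unavoidable when $H$ is unknown. At a single bias, the pairs $(H,T)$ and $(\lambda H+(1-\lambda)hQ,\lambda T)$ give exactly the same state.

The constants in our proofs are not optimized, and we report no simulations. Equation (8) establishes how the cost scales, but does not give the smallest usable radius. An experiment can test convergence by increasing $w$.

## Conclusions

Driving demixing locally turns it from a numerically calibrated temperature indicator into a primary thermometer. The reading is independent of the couplings, the trap and the phase of the mixture, up to an error that is almost exponentially small in the radius of the driven region. It uses neither the local density approximation nor a finite correlation length, and its cost is polynomial in the inverse temperature. We do not know the optimal power of $1/T$ in that cost.

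## Methods

### Equilibrium inequalities

At fixed $N_a,N_b$ the Hilbert space is finite dimensional. Let $E_m$ and $p_m$ be the energies and Gibbs weights of a Hamiltonian $G$, and let $X$ conserve $N_a$ and $N_b$. Using $p\ln(p/q)\ge p-q$ and $T\le1$, we obtain a form of the energy–entropy inequality [16],

$$
\langle X^\dagger[G,X]\rangle=T\sum_{m,n}|X_{nm}|^2p_m\ln\frac{p_m}{p_n}
\ge T\langle X^\dagger X-XX^\dagger\rangle\ge-\langle XX^\dagger\rangle .
\tag{9}
$$

We also use

$$
\langle[X^\dagger,[G,X]]\rangle=\sum_{m,n}|X_{nm}|^2(p_m-p_n)(E_n-E_m)\ge0
\tag{10}
$$

and the operator inequality

$$
\pm(c_i^\dagger c_j+c_j^\dagger c_i)\le n_{ci}+n_{cj}.
\tag{11}
$$

### Local densities

**Lemma 1.** Relax (4) to allow tunnelling amplitudes in $[0,e^2]$ and $|V_{ci}|\le V_*$, where $V_*\ge1$. Then

$$
\bar n:=\max_{c,i}\langle n_{ci}\rangle\le CV_*,\qquad \max_{c,i}\langle n_{ci}^2\rangle\le CV_*^2 .
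$$

*Proof.* Apply Eq. (10) to $X=b_j^\dagger b_i$ with $j\ne i$, and put $v_i=V_{bi}+U_{ab}n_{ai}$. The move $i\to j$ has weight $X^\dagger X=n_{bi}(n_{bj}+1)$ and changes the diagonal energy by $U_b(n_{bj}-n_{bi}+1)+v_j-v_i$. Adding the reverse move, the diagonal part of the Hamiltonian contributes

$$
U_b\big(4n_{bi}n_{bj}+n_{bi}+n_{bj}-n_{bi}^2-n_{bj}^2\big)+(v_j-v_i)(n_{bi}-n_{bj})
$$

to the double commutator. Tunnelling contributes

$$
\sum_{l\sim i}t_{b,il}\,b_i^\dagger b_l+\sum_{l\sim j}t_{b,jl}\,b_l^\dagger b_j ,
$$

whose average has modulus at most $4de^2\bar n$. Dropping negative terms gives

$$
u\langle n_{bi}^2\rangle\le\langle4n_{bi}n_{bj}+n_{bi}n_{aj}+n_{ai}n_{bj}\rangle+CV_*\bar n .
$$

Now average over $j\ne i$. Since the atom numbers are fixed, the average of $n_j$ is at most $2\rho_+$ as an operator. Hence $\langle n_{bi}^2\rangle\le CV_*\bar n$, and the same holds for species A. At a maximizing site and species this gives $\bar n^2\le CV_*\bar n$, which proves both claims. ∎

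In particular, $\sigma_h\le C_Ww^d$.

### Driven demixing: proof of Theorem 2

Take $h=W\ge1$, so that $\bar n\le CW$ by Lemma 1. We apply Eq. (9) to operators that move one atom between the centre and a site $j\notin R$, and then average over $j$. No such $j$ is adjacent to the centre. Since $|R|\le|\Lambda|/2$, the averages over $j$ of $n_j$ and of $\sum_{l\sim j}n_l$ are at most $C$ as operators.

*Species B leaves the centre.* Let $\nu=\langle n_{b0}\rangle_W$. Take $X=L_jb_0$, where $L_j$ raises the B occupation at $j$ with unit amplitude, $L_j|n\rangle=|n+1\rangle$. Then $X^\dagger X=n_{b0}$ and $XX^\dagger\le n_{b0}+1$. There are three contributions to $X^\dagger[H_W,X]$.

- The diagonal part gives at most $n_{b0}(n_j+2-W)$.
- The bonds at $0$ give $\sum_{l\sim0}t_{b,0l}b_0^\dagger b_l$, whose average has modulus at most $2d\sqrt{\nu\bar n}$.
- A bond $jl$, with B tunnelling term $K$, gives $n_{b0}(L_j^\dagger KL_j-K)$. By Eq. (11), this is at most $n_{b0}(2n_{bj}+2n_{bl}+1)$.

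Averaging Eq. (9) over $j$ yields

$$
(W-C)\nu\le1+2d\sqrt{\nu\bar n}\le1+\frac W2\nu+\frac{2d^2\bar n}{W}.
$$

Thus $\nu\le C/W$ for $W\ge C$.

*Species A fills the centre.* Let $\gamma=|0\rangle\langle1|$ act on the A mode at site $0$, and let $\Pi=\gamma\gamma^\dagger$ be the projector onto $n_{a0}=0$. Take $X=\gamma^\dagger a_j$, so that $X^\dagger X=\Pi n_{aj}$ and $XX^\dagger\le n_{aj}+1$. Let $\mathcal N\le2\rho_+$ denote the average of $n_{aj}$ over $j\notin R$. After averaging over $j$, the contributions are as follows.

- The diagonal part gives at most $(2-W)\Pi\mathcal N+2\rho_+n_{b0}$.
- The bonds at $0$ give $\sum_{l\sim0}t_{a,0l}\,a_l^\dagger\gamma\,\mathcal N$, whose average has modulus at most $4d\rho_+\sqrt{\bar n}$.
- The bonds at $j$ give the mean of $\Pi\sum_{l\sim j}t_{a,jl}a_j^\dagger a_l$. By Eq. (11), its Hermitian part is at most $C$.

The real part of Eq. (9) now gives $(W-2)\langle\Pi\mathcal N\rangle_W\le C\sqrt W$. On the other hand, $\mathcal N\ge\rho_--|\Lambda|^{-1}\sum_{i\in R}n_{ai}$. Therefore

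$$
\rho_-\langle\Pi\rangle_W\le CW^{-1/2}+\bar n\,|R|/|\Lambda| .
$$

Since $1-s\le2(\Pi+n_{b0})$, the quantity $1-\langle s\rangle_W$ obeys the bound in Eq. (7). Exchanging the species gives the same bound for $1+\langle s\rangle_{-W}$. Finally, $D\le2$ because $|s|\le1$. ∎

### Worldline representation

Fix $|h|\le W$. In the occupation basis, the off-diagonal elements of $H_h$ are nonpositive. Expanding $\mathrm{Tr}\,e^{-\beta H_h}$ in the tunnelling therefore gives a probability measure $\mathbb P$ on periodic, piecewise constant trajectories over $\tau\in[0,\beta]$. The weight of a trajectory is the product of the absolute matrix elements of its jumps, times the exponential of minus its integrated diagonal energy.

Let $s_\tau,Q_\tau$ be the values along the trajectory, and set $\bar Q=T\int_0^\beta Q_\tau\,d\tau$. Differentiating the weights with respect to $h$ gives

$$
\Gamma(h)-T\partial_h\langle s\rangle_h=\mathbb EF,\qquad F=s_0\,(Q_0-\bar Q).
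\tag{12}
$$

Invariance under shifts of $\tau$ gives $\mathbb E(Q_0\bar Q)=\mathbb E\bar Q^2$, and hence

$$
\mathbb EF^2\le\mathbb EQ_0^2-\mathbb E\bar Q^2\le\sigma_h^2 .
\tag{13}
$$

Because $s$ and $Q$ commute, Eq. (12) reads in the energy basis

$$
\mathbb EF=\sum_{m,n}s_{mn}Q_{nm}(p_m-p_n)\,\phi(E_n-E_m),
\tag{14}
$$

where

$$
\phi(\omega)=\frac12\coth\frac{\omega}{2T}-\frac T\omega
=2T\int_0^\infty\frac{\sin\omega\theta}{e^{2\pi T\theta}-1}\,d\theta .
$$

With the real-time evolution $s(\theta)=e^{i\theta H_h}s\,e^{-i\theta H_h}$, this becomes

$$
\mathbb EF=-iT\int_0^\infty\frac{\langle[s(-\theta)-s(\theta),Q]\rangle}{e^{2\pi T\theta}-1}\,d\theta .
\tag{15}
$$

Representations of this kind underlie [11,13]. Equation (15) also holds for the Gibbs state and dynamics of any restriction of $H_h$ to a subset of the occupation basis.

### Crowded sites

For an integer $M\ge1$, let $\mathcal B$ be the random set of sites $i\in R$ at which $n_i$ exceeds $M$ at some imaginary time.

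**Lemma 2.** There is a constant $A_W\ge0$ such that, for every $S\subset R$,

$$
\mathbb P(S\subset\mathcal B)\le\big(2\beta e^{A_W-M}\big)^{|S|}.
$$

*Proof.* Divide $[0,\beta]$ into $L=\lceil\beta\rceil\le2\beta$ intervals of length $\tau_0\in[1/2,1]$. Let $x_{i\alpha}$ be the time average of $n_i$ over interval $\alpha$, plus the number of jumps on bonds at $i$ during that interval. Throughout the interval, $n_i\le x_{i\alpha}$. So if $S\subset\mathcal B$, there is a decomposition $S=S_1\sqcup\dots\sqcup S_L$ with $x_{i\alpha}>M$ for all $i\in S_\alpha$.

Fix one of the $L^{|S|}$ decompositions. Obtain $G_\alpha$ from $H_h$ by lowering both potentials on $S_\alpha$ by $1/\tau_0$, and multiplying each tunnelling amplitude by $e$ for each endpoint in $S_\alpha$. Write $Z=\mathrm{Tr}\,e^{-\beta H_h}$ and $Z_\alpha=\mathrm{Tr}\,e^{-\beta G_\alpha}$. The worldline expansion and Hölder's inequality for traces give

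$$
\mathbb E\exp\Big(\sum_\alpha\sum_{i\in S_\alpha}x_{i\alpha}\Big)
=\frac1Z\,\mathrm{Tr}\prod_{\alpha}e^{-\tau_0G_\alpha}\le\prod_\alpha\Big(\frac{Z_\alpha}Z\Big)^{1/L}.
$$

By convexity of the logarithm of the partition function, $\ln(Z_\alpha/Z)\le\beta\langle H_h-G_\alpha\rangle_{G_\alpha}$. Lemma 1 applies to $G_\alpha$ with $V_*=W+3$. Together with Eq. (11), it bounds this expression by $\beta A_W|S_\alpha|$.

The exponential moment is therefore at most $e^{A_W|S|}$. Markov's inequality and a sum over the decompositions complete the proof. ∎

### Locality with a few exceptional sites

Set

$$
y=\frac{\pi w}{64\,dM\xi}\le\frac{w}{20d}.
\tag{16}
$$

**Lemma 3.** If $y\ge1$, $S\subset R$ and $|S|\le y/2$, then

$$
\big|\mathbb E\big[F\,\mathbf 1_{\mathcal B\subset S}\big]\big|\le4\sigma_he^{-y}.
$$

*Proof.* We may assume that $P_S=\mathbb P(\mathcal B\subset S)>0$. We may also assume $R\ne\Lambda$, since otherwise $Q$ is constant and $F=0$.

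Conditioning on $\mathcal B\subset S$ gives exactly the worldline measure of $H_h$ restricted to $n_i\le M$ for $i\in R\setminus S$. We regard the restricted Hamiltonian as acting on a tensor product of site spaces, with the inactive cutoff $N_a+N_b$ on all other sites. It is a sum of site terms and bond terms $K_e$, each conserving both atom numbers. Until the end of this proof, time evolution and the average $\langle\cdot\rangle_S$ refer to this Hamiltonian.

*Step 1: blocks.* Merge all sites with $|i|\ge w$, and merge the two ends of every bond that touches $S$. This partitions $\Lambda$ into blocks. The *outer* block contains the sites with $|i|\ge w$, and the *central* block contains $0$.

A bond between distinct blocks has both ends in $R\setminus S$. By Eq. (11), it satisfies $\|K_e\|\le2Mt$.

For at least $w-2|S|\ge w/2$ values of $r\in\{0,\dots,w-1\}$, no site of $S$ lies at distance $r$ or $r+1$ from the centre. For such an $r$, every block lies entirely in $\{|i|\le r\}$ or entirely outside it. Any chain of blocks from the central to the outer block therefore has at least $w/2$ bonds.

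Each block $B$ other than the outer one is connected by bonds touching $S$. Summing over these blocks gives $\sum_B(|B|-1)\le2d|S|$. At most $2d|B|\le2d\,2^{|B|-1}$ bonds leave $B$. Counting from the centre, there are thus at most $(2d)^\ell4^{d|S|}$ self-avoiding chains with $\ell$ bonds that end in the outer block.

*Step 2: propagation.* We use a Lieb–Robinson bound over self-avoiding paths, as introduced by Chen and Lucas [17], and include its derivation. Let $\mathcal U$ be a set of noncentral blocks. Let $s_{\mathcal U}(\theta)$ be the evolution of $s$ with every term that acts on a block of $\mathcal U$ removed. For a further noncentral block $B$, Duhamel's formula gives

$$
\|s_{\mathcal U}(\theta)-s_{\mathcal U\cup\{B\}}(\theta)\|
\le\sum_e\Big|\int_0^\theta\big\|[K_e,s_{\mathcal U\cup\{B\}}(\theta')]\big\|\,d\theta'\Big| .
$$

The sum runs over bonds from $B$ to blocks $B'\notin\mathcal U\cup\{B\}$.

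If $B'$ is central, the integrand is at most $4Mt$. Otherwise $K_e$ commutes with $s_{\mathcal U\cup\{B,B'\}}$, and the integrand is at most

$$
4Mt\,\|s_{\mathcal U\cup\{B\}}(\theta')-s_{\mathcal U\cup\{B,B'\}}(\theta')\| .
$$

Iterate, starting from $\mathcal U=\emptyset$ and the outer block. Each self-avoiding chain with $\ell$ bonds contributes at most $(4Mt|\theta|)^\ell/\ell!$. Let $\tilde s(\theta)$ be the evolution with the outer block removed. For $\theta\ge0$ we obtain

$$
\eta(\theta):=\max_\pm\|s(\pm\theta)-\tilde s(\pm\theta)\|
\le\min\Big\{2,\;4^{d|S|}\sum_{\ell\ge w/2}\frac{(8dMt\theta)^\ell}{\ell!}\Big\}.
\tag{17}
$$

*Step 3: the time integral.* The operator $\tilde s(\theta)$ acts inside $R$ and conserves both atom numbers, so it commutes with $Q$. Put $\sigma_S^2=\langle(Q-\langle Q\rangle_h)^2\rangle_S$. By Cauchy–Schwarz,

$$
|\langle[s(\pm\theta),Q]\rangle_S|\le2\eta(\theta)\sigma_S .
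$$

Moreover $P_S\sigma_S^2\le\sigma_h^2$, so $P_S\sigma_S\le\sigma_h$. Equation (15) for the restricted model gives

$$
\big|\mathbb E[F\,\mathbf 1_{\mathcal B\subset S}]\big|\le4T\sigma_h\int_0^\infty\frac{\eta(\theta)\,d\theta}{e^{2\pi T\theta}-1}.
$$

Split the integral at $\theta_0=y/(2\pi T)$. Since $t/T\le\xi$, we have $8dMt\,\theta_0\le w/16$.

For $\theta\le\theta_0$, use Eq. (17), $e^x-1\ge x$ and $\ell!\ge(\ell/e)^\ell$. Since $d|S|\le w/40$, this range contributes at most

$$
\frac2\pi\,\sigma_h\,4^{w/40}\sum_{\ell\ge w/2}(e/8)^\ell\le\sigma_h\,4^{w/40}e^{-w/2}\le\sigma_he^{-y}.
$$

For $\theta>\theta_0$, use $\eta\le2$. Since $y\ge1$, this range contributes at most

$$
-\frac4\pi\,\sigma_h\ln(1-e^{-y})\le3\sigma_he^{-y}.
$$

Adding the two contributions proves the lemma. ∎

### Removing the cutoff: proof of Theorem 1

The error in Eq. (12) is linear in the worldline measure. We can therefore decompose it by inclusion–exclusion over the crowded sites.

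Put $m=|R|$ and choose

$$
M=\lceil A_W+\ln(6\beta m^2)\rceil,\qquad k=\Big\lfloor\frac{y}{2\ln(3m)}\Big\rfloor\le\frac y2,
$$

with $y$ given by Eq. (16). We claim that

$$
|\mathbb EF|\le5\sigma_he^{-y/4}.
\tag{18}
$$

For $y<1$ this follows from Eq. (13), so assume $y\ge1$. Inclusion–exclusion gives

$$
\mathbf 1_{|\mathcal B|\le k}=\sum_{\substack{S'\subset R\\|S'|\le k}}\ \sum_{S\subset S'}(-1)^{|S'\setminus S|}\,\mathbf 1_{\mathcal B\subset S}.
$$

The number of terms is

$$
\sum_{j\le k}\binom mj2^j\le(1+2m)^k\le(3m)^k\le e^{y/2}.
$$

Lemma 3 applies to each term, so $|\mathbb E[F\,\mathbf 1_{|\mathcal B|\le k}]|\le4\sigma_he^{-y/2}$.

Our choice of $M$ gives $2\beta e^{A_W-M}\le1/(3m^2)$. Summing Lemma 2 over all sets of $k+1$ sites, we get

$$
\mathbb P(|\mathcal B|>k)\le(3m)^{-(k+1)}\le e^{-y/2}.
$$

By Cauchy–Schwarz and Eq. (13), this event contributes at most $\sigma_he^{-y/4}$ to $|\mathbb EF|$. This proves Eq. (18).

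Finally, $m\le(3w)^d$ and $w/T\ge2$, so $M\le C_W\ln(w/T)$. Equations (12), (16) and (18) then give Eq. (5). ∎

### Statistical error: proof of Theorem 3

By Theorem 2, we can fix $W$ and then $C_3$ so that $D\ge1$ whenever $|\Lambda|\ge C_3w^d$. From here on, $W$ is a constant.

*Systematic error.* Put $g=\ln(2/(\varepsilon T_0))$. For $C_1\ge10$, Eq. (8) gives $\ln(w/T_0)\le Cg\ln C_1$. The decay exponent in Eq. (6) is therefore at least $C_1g/(C\ln C_1)$, while

$$
\ln\frac{4C_Ww^d}{\varepsilon T_0}\le Cg\ln C_1 .
$$

A sufficiently large $C_1$ thus gives $|I-TD|\le\varepsilon T/4$, and also $w\ge\xi$.

*Sampling error.* The two images in a pair are independent given $h$. Hence $Y$ has mean $I$, and since $|s-s'|\le2$, its second moment is at most $4W\int_{-W}^W\sigma_h^2\,dh$.

To bound this integral, use Eqs. (12) and (14) with $s$ replaced by $Q$. Since $0\le\phi(\omega)/\omega\le\beta/12$, they give the standard estimate [18]

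$$
\sigma_h^2\le T\partial_h\langle Q\rangle_h+\frac\beta{12}\langle[Q,[H_h,Q]]\rangle_h .
$$

The double commutator is minus the tunnelling energy on the bonds leaving $R$. By Lemma 1 and Eq. (11), its average is at most $Ctw^{d-1}$. Using $\beta t\le\xi\le w$, and Lemma 1 again, we find

$$
\int_{-W}^W\sigma_h^2\,dh\le T\big(\langle Q\rangle_W-\langle Q\rangle_{-W}\big)+Cw^d\le Cw^d .
$$

Thus $\hat I$ has variance at most $Cw^d/n$, and $\hat D$ has variance at most $2/n$. For large $C_2$, Chebyshev's inequality shows that

$$
|\hat I-I|\le\varepsilon T/4\quad\text{and}\quad|\hat D-D|\le\varepsilon/4
$$

hold together with probability at least $3/4$. On this event $\hat D\ge3/4$, and

$$
|\hat T-T|\le\frac{|\hat I-I|+|I-TD|+T|D-\hat D|}{\hat D}\le\varepsilon T .
$$

This proves Theorem 3. ∎
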